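# Minimax Next-Token Prediction Beyond First Order via the Poisson Boundary Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax regret of predicting one token from $n$ i.i.d. tokens over $k$ symbols is $(k-1)/(2n)$ to first order, by a theorem of Braess and Sauer. Komaki found the second-order term after deleting a neighborhood of the boundary of the simplex. For the unrestricted problem, both this term and the limit of the least favorable prior have remained open. We settle both questions. Komaki's term is correct on the whole simplex, and the boundary contributes a strictly positive third term of the irrational order $(k/n)^{2+1/\sqrt6}$. Its coefficient is given by a single variational problem for Poisson mixtures, and the three-term expansion holds uniformly in $k$ as $n/k\to\infty$. It is attained by additive smoothing with a count-dependent bias. For fixed $k$, every sequence of least favorable priors converges to the symmetric Dirichlet law with parameter $1+1/\sqrt6$. The proofs apply a Poisson analysis of additive smoothing inside the conditional regret-capacity theorem.

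## I. Introduction

The oldest problem of universal prediction asks for the distribution of the next token, given $n$ independent tokens from an unknown source on $k$ symbols. Laplace's rule of succession was the first answer. Under logarithmic loss, the best possible guarantee is the *minimax next-token regret* $R_{k,n}$, which is also the minimax risk of estimating a discrete distribution in Kullback–Leibler (KL) divergence. For fixed $k$ it equals $(k-1)/(2n)+o(1/n)$ [2]–[4].

This first term does not identify a least favorable prior, since all smooth priors in the interior of the simplex share it. For the cumulative regret of a whole sequence, the next term is known and selects the Jeffreys prior. Clarke and Barron [5] proved this on compact subsets of the interior, and Xie and Barron [6] on the whole simplex. For next-token regret, only the interior step has been taken. Put
$$\nu=\frac1{\sqrt6},\qquad \alpha=1+\nu,\qquad S_{k,n}=\frac{k-1}{2n}-\frac{(k-1)\{1+(7+2\sqrt6)k\}}{12n^2}.\tag{1}$$
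Komaki [7] restricted all probabilities to be at least $\varepsilon_n$, where $n^{-3/4}\ll\varepsilon_n\ll n^{-1/\alpha}$. He showed that, for fixed $k$, the restricted minimax regret is $S_{k,n}+o(n^{-2})$ and is attained by the add-$\alpha$ estimator.

The restriction is essential to that argument. At a vertex, the add-$\alpha$ estimator has regret about $(k-1)\alpha/n$, which is wrong already at first order. Near the boundary, the regret of a predictor typically varies on the scale $1/n$, far above the term to be computed. In this work we determine the effect of the boundary on the minimax value.

### A. Main contributions

Our main result, Theorem 6, states that there is an absolute constant $\kappa\in(0,\infty)$ such that
$$R_{k,n}=S_{k,n}+\big(\kappa+o(1)\big)\,\frac{k\,\Gamma(k\alpha)}{\Gamma((k-1)\alpha)}\;n^{-2-1/\sqrt6}\tag{2}$$
as $n/k\to\infty$, uniformly in $k\ge2$. In particular, even for a binary source, the minimax regret has no asymptotic expansion in integer powers of $1/n$.

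In Section III we write the Bayes regret of any prior as a constant, plus a reward collected near the boundary, minus a penalty for departing from the add-$\alpha$ estimator. In Section IV we study the Poisson limit of this trade-off, which defines $\kappa$. In Section V we prove (2) and show that additive smoothing with a count-dependent bias attains it. In Section VI we prove that the least favorable priors converge to $\mathsf{Dir}(\alpha)$, with a total variation rate for the law of the sample.

### B. Related work

Krichevsky [2] proved the first-order lower bound and used a Poisson approximation to show that no constant bias attains it. Braess, Forster, Sauer and Simon [3] studied count-dependent biases, and Braess and Sauer [4] obtained the sharp first-order constant. Large alphabets are treated in [8], and related Poisson prediction problems in [9]. The least favorable prior maximizes a conditional mutual information [10], [11]. Komaki [10] proposed it as an objective prior under the name *latent information prior*, and Tanaka [12] computed it in a small Bernoulli example. The closest earlier result is [7]. It implies $R_{k,n}\ge S_{k,n}-o(n^{-2})$ for fixed $k$, but gives no matching upper bound.

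Our starting point is the work of Bondaschi and Gastpar [1] on batch regret. They bound regret from above through the Poisson layer function of an add-$\beta$ estimator. They bound it from below through a conditional regret-capacity theorem, which rests on a Bayes decomposition. For binary sources this yields leading-order terms. We insert the layer function into the decomposition, which turns the latter into an exact formula for every prior.

Several other ideas are borrowed. Second-order minimaxity was related to variational problems by Levit [13] and Bickel [14], and studied for prediction by Aslan [15]. The view of an excess Bayes risk as an energy, governed by recurrence or transience, is due to Brown [16] and, for Poisson data, Johnstone [17]. The spectrum used in Section VI is known [18], and we include its short derivation.

## II. Background

Logarithms are natural. For $a,a'\ge0$ let $d(a,a')=a\log(a/a')-a+a'$, with the usual conventions at zero. This function is jointly convex, homogeneous of degree one (hence subadditive), and lower semicontinuous. It satisfies
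$$(\sqrt a-\sqrt{a'})^2\le d(a,a')\le (a-a')^2/a'.\tag{3}$$

### A. Next-token regret and conditional capacity

Let $p$ be a distribution on $\{1,\dots,k\}$. Let $X=(X_1,\dots,X_k)$ be the counts of $n$ independent tokens from $p$, and let $Y$ be the next token. By sufficiency, predictors may be taken to be functions of $X$. Define
$$R(q,p)=\mathbb E_p\,D\big(p\,\|\,q(\cdot\mid X)\big),\qquad R_{k,n}=\min_q\max_p R(q,p).$$
For a prior $W$, write $P_W$ for the induced law and $I_W=I(p;Y\mid X)$. The conditional regret-capacity theorem and the Bayes decomposition [1, Sec. IV], [10] state that
$$R_{k,n}=\max_W I_W,\tag{4}$$
$$I_W=\int R(q,p)\,W(\mathrm dp)-\mathbb E_W D\big(P_W(\cdot\mid X)\,\|\,q(\cdot\mid X)\big)\tag{5}$$
for every strictly positive $q$. The maximum is attained because $I_W$ is weakly continuous in $W$. A maximizer is called *least favorable*.

### B. Additive smoothing

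The add-$\beta$ estimator is $q_\beta(i\mid X)=(X_i+\beta)/(n+k\beta)$. Its regret is
$$R(q_\beta,p)=\log\Big(1+\frac{k\beta}n\Big)+\frac1n\sum_{i=1}^k\Delta_{n,\beta}(np_i),\tag{6}$$
where
$$\Delta_{n,\beta}(\lambda)=\lambda\big[\log\lambda-\mathbb E\log(\mathsf{Bin}(n,\lambda/n)+\beta)\big].$$
Let $\Delta_\beta$ be the same expression with $Z\sim\mathsf{Pois}(\lambda)$ in place of the binomial variable. Then $\Delta_{n,\beta}\to\Delta_\beta$ uniformly on bounded sets [2], [1, App. C].

The Braess–Sauer estimator assigns probabilities proportional to $\delta(X_i)$, where
$$\delta(0)=\tfrac12,\qquad\delta(1)=2,\qquad\delta(x)=x+\tfrac34\quad(x\ge2).$$
For $k=2$ its worst-case regret is $1/(2n)+o(1/n)$ [4, Sec. 5]. Take $p_1=\lambda/n$, use $nD(p\|q)\ge d(\lambda,nq_1)$, and apply Fatou's lemma. This gives the form of their theorem that we need:
$$r_\delta(\lambda):=\mathbb E\,d(\lambda,\delta(Z))\le\tfrac12\qquad\text{for all }\lambda\ge0.\tag{7}$$

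### C. The reference prior

Throughout,
$$b=(k-1)\alpha,\qquad N=n+k\alpha,\qquad c=\frac{\Gamma(k\alpha)}{\Gamma(b)\,n^{\alpha}}\asymp\Big(\frac kn\Big)^{\alpha}.$$
The third term of (2) is therefore $(\kappa+o(1))\,kc/n$.

*Regime.* Limits are taken along arbitrary sequences $(k,n)$ with $k\ge2$ and $n/k\to\infty$. Constants $C$ never depend on $k$ or $n$. We repeatedly use $0<\nu<1/2$.

Under $\mathsf{Dir}(\alpha)$, each $p_i$ is $\mathsf{Beta}(\alpha,b)$. The count of one symbol among $n'$ tokens then has the law
$$\mu_{n'}(x)=\mu_{n'}(0)\,w(x)\prod_{j<x}\Big(1+\frac{b-1}{n'-j}\Big)^{-1},\qquad w(x)=\frac{\Gamma(x+\alpha)}{\Gamma(\alpha)\,x!}\asymp(1+x)^{\nu}.\tag{8}$$
For $n'\in\{n,n+1\}$ we have
$$\mu_{n'}(0)=\frac{\Gamma(k\alpha)\Gamma(b+n')}{\Gamma(b)\Gamma(k\alpha+n')}\sim c .$$
Hence $\mu_{n'}(x)/c\to w(x)$ for each fixed $x$.

## III. The Poisson layer of the add-$\alpha$ estimator

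We begin with a version of the expansions in [7] and [1, App. F] whose remainder is uniform in $n$.

**Lemma 1 (Uniform large-count expansion).** *Fix $\beta>0$. For $1\le\lambda\le n$ and $t=\lambda/n$,*
$$\Delta_{n,\beta}(\lambda)=-\beta+\frac{1-t}2+\frac{\beta-\frac12+\frac t{12}}{n}+\frac{\frac{\beta^2}2-\beta+\frac5{12}}{\lambda}+O_\beta(\lambda^{-2}).\tag{9}$$

The proof is in Appendix A. The coefficient of $1/\lambda$ vanishes at $\beta=\alpha$, and the terms before it are affine in $t$. We therefore define
$$v_n(\lambda)=\Delta_{n,\alpha}(\lambda)+\alpha-\frac{1-t}2-\frac{\alpha-\frac12+\frac t{12}}n,$$
$$v(\lambda)=\Delta_\alpha(\lambda)+\alpha-\tfrac12=\mathbb E\,d(\lambda,Z+\alpha)-\tfrac12 .$$
These functions are continuous, and they are uniformly bounded on $[0,1]$. Thus
$$|v_n(\lambda)|,\ |v(\lambda)|\le C(1+\lambda)^{-2},\qquad v_n\to v\ \text{ locally uniformly}.\tag{10}$$

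Since $\sum_ip_i=1$, the affine terms in (6) add up to a constant:
$$R(q_\alpha,p)=T_{k,n}+\frac1n\sum_iv_n(np_i),\tag{11}$$
where
$$T_{k,n}=\log\Big(1+\frac{k\alpha}n\Big)-\frac{k\alpha}n+\frac{k-1}{2n}+\frac{k(\alpha-\frac12)+\frac1{12}}{n^2}.$$
Expanding the logarithm and using $\alpha^2=(7+2\sqrt6)/6$ gives
$$T_{k,n}=S_{k,n}+O(k^3/n^3)=S_{k,n}+o(kc/n).\tag{12}$$

Now insert (11) into (5). For every prior $W$,
$$I_W=T_{k,n}+\frac1n\sum_i\mathbb E_W\,v_n(np_i)-K_W,\tag{13}$$
where $K_W$ is the divergence term of (5) with $q=q_\alpha$, namely
$$K_W=\frac1N\sum_i\mathbb E_W\,d\big(N\,\mathbb E_W[p_i\mid X],\,X_i+\alpha\big).\tag{14}$$
Because $v(0)=\alpha-\frac12>0$, a prior is rewarded for mass at distance $O(1/n)$ from the boundary. It pays the penalty $K_W$ for moving its predictor away from $q_\alpha$. The next section describes the limit of this competition.

## IV. A variational problem on the half-line

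Let $G$ be a measure on $[0,\infty)$, possibly of infinite mass, whose Poisson mixture
$$m_G(x)=\int e^{-\lambda}\frac{\lambda^x}{x!}\,G(\mathrm d\lambda)$$
is finite for every $x$. The reference measure $G_\alpha(\mathrm d\lambda)=\lambda^\nu\,\mathrm d\lambda/\Gamma(\alpha)$ has mixture $w$. Put $h_G=m_G/w$, and define the *energy*
$$\begin{aligned}\mathcal E(G)&=\sum_{x\ge0}d\big((x+1)m_G(x+1),\,(x+\alpha)m_G(x)\big)\\&=\sum_{x\ge0}(x+\alpha)w(x)\,d\big(h_G(x+1),h_G(x)\big).\end{aligned}\tag{15}$$
The weights in the second line grow like $x^\alpha$ with $\alpha>1$. This has the following standard consequences.

**Lemma 2 (Hardy inequalities).** *Let $M\le\infty$, and let $u$ be a real sequence with*
$$Q=\sum_{x<M}(1+x)^\alpha\big(u(x+1)-u(x)\big)^2<\infty.$$
*Then*
$$|u(x)-u(y)|^2\le CQ\,(1+x)^{-\nu}\qquad(x\le y\le M).\tag{16}$$
*If $M=\infty$, the limit $u(\infty)$ exists and*
$$\sum_x(1+x)^{\nu-1}\big(u(x)-u(\infty)\big)^2\le CQ.\tag{17}$$

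*Proof.* Inequality (16) follows from Cauchy–Schwarz and $\sum_{j\ge x}(1+j)^{-\alpha}\le C(1+x)^{-\nu}$. Cauchy–Schwarz with different weights gives
$$\big(u(x)-u(\infty)\big)^2\le C(1+x)^{-\nu/2}\sum_{j\ge x}(1+j)^{1+\nu/2}\big(u(j+1)-u(j)\big)^2 .$$
Multiply by $(1+x)^{\nu-1}$, sum over $x$, and exchange the sums. ∎

Call $G$ *admissible* if $\mathcal E(G)<\infty$. In that case (3) shows that Lemma 2 applies to $\sqrt{h_G}$, so $h_G$ is bounded and has a limit $h_G(\infty)$. By Jensen's inequality and $\nu<1/2$,
$$\int(1+\lambda)^{-3/2}\,\mathrm dG\le\sum_x(1+x)^{-3/2}m_G(x)\le C\sup_xh_G(x).\tag{18}$$
In particular, $v$ is $G$-integrable.

**Definition 3 (Boundary constant).** For admissible $G$, let $V(G)=\int v\,\mathrm dG-\mathcal E(G)$. Set
$$\kappa=\sup\{V(G):G\text{ admissible},\ h_G(\infty)=1\}.$$

The functional $V$ is concave and homogeneous of degree one. The next lemma is the reason why the boundary does not affect the second-order term. It says that a measure which is negligible at infinity, relative to $G_\alpha$, always pays more than it gains.

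**Lemma 4 (Strict loss in the layer).** *If $G\ne0$ is admissible and $h_G(\infty)=0$, then $V(G)<0$.*

*Proof.* We change the reference rule from $x+\alpha$ to $\delta(x)$. Write $m=m_G$. Applying (17) to $\sqrt{h_G}$ gives
$$\sum_x\frac{m(x)}{1+x}<\infty.\tag{19}$$
Let
$$u(x)=\log\frac{\delta(x)}{x+\alpha},\qquad\zeta(x)=\delta(x)-x-\alpha-x\,u(x-1),$$
where the last product is zero at $x=0$. Both $u$ and $\zeta$ are $O(1/(1+x))$. The identity $\lambda\,\mathbb Eu(Z)=\mathbb E[Zu(Z-1)]$ gives $r_\delta(\lambda)-\frac12=v(\lambda)+\mathbb E\zeta(Z)$. By (19) we may integrate this relation:
$$\int(r_\delta-\tfrac12)\,\mathrm dG=\int v\,\mathrm dG+\sum_xm(x)\zeta(x).$$

Next let $\mathcal E_\delta=\sum_xd\big((x+1)m(x+1),\delta(x)m(x)\big)$. Its partial sum up to $M$, minus that of $\mathcal E(G)$, equals
$$\sum_{x\le M}m(x)\zeta(x)-(M+1)\,m(M+1)\,u(M).$$
The last term is $O(m(M+1))$, which tends to zero along a subsequence by (19). Both series have nonnegative terms, so $\mathcal E_\delta=\mathcal E(G)+\sum_xm(x)\zeta(x)$. Consequently
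$$V(G)=\int(r_\delta-\tfrac12)\,\mathrm dG-\mathcal E_\delta .$$
By (7) the integral is nonpositive, and $\mathcal E_\delta\ge0$. It remains to show that they do not both vanish.

Letting $n\to\infty$ in (9) with $\beta=3/4$ gives
$$r_\delta(\lambda)=\frac12-\frac5{96\lambda}+O(\lambda^{-2}),$$
since the values $\delta(0)$ and $\delta(1)$ have an exponentially small effect. Hence the integral is negative if $G$ has unbounded support.

Suppose instead that $G$ is supported in $[0,L]$, so that $(x+1)m(x+1)\le Lm(x)$. If $\mathcal E_\delta=0$, then $(x+1)m(x+1)=\delta(x)m(x)$ for all $x$. Since $m(0)>0$, this forces $m(x)>0$ and $\delta(x)\le L$ for all $x$, which is false. ∎

For the converse we need well-behaved near-maximizers. Call $G$ *regular* if $G=fG_\alpha$, where $f\in C^1[0,\infty)$ is strictly positive and equals one outside a bounded set. Then $h_G\ge\inf f$ and $h_G-1$ decays faster than exponentially. Thus a regular $G$ is admissible with $h_G(\infty)=1$.

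**Lemma 5 (Regular measures suffice).** *The supremum of $V$ over regular measures equals $\kappa$.*

The proof is in Appendix B.

We will pass to the limit in integrals through the following elementary fact. Suppose that $G_j\to G$ vaguely, with $\sup_j\int(1+\lambda)^{-3/2}\,\mathrm dG_j<\infty$. Suppose also that $\phi_j$ converges locally uniformly to a continuous $\phi$, with $|\phi_j|\le C(1+\lambda)^{-2}$. Then
$$\int\phi_j\,\mathrm dG_j\to\int\phi\,\mathrm dG,\tag{20}$$
because the region $\lambda>L$ contributes $O(L^{-1/2})$ uniformly in $j$. By (10), this applies to $v_n$. For fixed $x$, it also applies to the Poisson probability of $x$ and to $\mathbb P(\mathsf{Bin}(n',\lambda/n)=x)$ with $n'\in\{n,n+1\}$. Indeed, the latter is at most $(2\lambda)^xe^{-\lambda/2}$ once $n\ge2x$.

## V. Optimal next-token regret on the whole simplex

**Theorem 6 (Three-term expansion).** *The constant of Definition 3 satisfies $1/(12\alpha\nu)\le\kappa<\infty$. As $n/k\to\infty$, uniformly in $k\ge2$,*
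$$R_{k,n}=\frac{k-1}{2n}-\frac{(k-1)\{1+(7+2\sqrt6)k\}}{12n^2}+\big(\kappa+o(1)\big)\frac{k\,\Gamma(k\alpha)}{\Gamma((k-1)\alpha)}\,n^{-2-1/\sqrt6}.$$

We treat the two inequalities separately. The converse places a regular measure along every face of the simplex.

**Proposition 7 (Converse).** *We have $\kappa\ge V(G_\alpha)\ge1/(12\alpha\nu)$, and*
$$\liminf\frac{n\,(R_{k,n}-T_{k,n})}{kc}\ge\kappa .$$

The proof is in Appendix C.

For the upper bound we reduce (13) to one dimension. Let $\pi$ be a probability measure on $[0,1]$. Under $P_\pi$, draw $t\sim\pi$ and then, independently given $t$, draw $\tilde X\sim\mathsf{Bin}(n,t)$ and $\tilde Y\sim\mathsf{Bernoulli}(t)$. Suppressing the dependence on $k$, define
$$\mathcal E_n(\pi)=\sum_{x=0}^nd\big(NP_\pi(\tilde X=x,\tilde Y=1),\,(x+\alpha)P_\pi(\tilde X=x)\big),$$
$$V_n(\pi)=\int v_n(nt)\,\pi(\mathrm dt)-\frac nN\,\mathcal E_n(\pi).$$

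Let $\pi_W$ be the average of the $k$ one-dimensional marginals of $W$. By homogeneity, (14) reads
$$NK_W=\sum_i\sum_{\mathbf x}d\big(NP_W(X=\mathbf x,Y=i),\,(x_i+\alpha)P_W(X=\mathbf x)\big).$$
Group the pairs $(i,\mathbf x)$ by the value of $x_i$. Subadditivity of $d$ gives $NK_W\ge k\,\mathcal E_n(\pi_W)$, and therefore
$$I_W\le T_{k,n}+\frac kn\,V_n(\pi_W).\tag{21}$$

**Proposition 8 (Compactness of the layer).** *Along any sequence $(k,n,\pi)$ with $n/k\to\infty$ and $V_n(\pi)\ge0$,*
$$\int|v_n(nt)|\,\pi(\mathrm dt)=O(c)\qquad\text{and}\qquad\limsup\frac{V_n(\pi)}c\le\kappa .$$

The proof, which uses Lemma 4, is in Appendix D.

*Proof of Theorem 6.* By (4), (21) and Proposition 8, the upper limit of $n(R_{k,n}-T_{k,n})/(kc)$ is finite and at most $\kappa$. By Proposition 7, the lower limit is at least $\kappa$. Hence $\kappa$ is finite and is the limit. This holds along every sequence with $n/k\to\infty$, which gives uniformity in $k$. Equation (12) completes the proof. ∎

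The reduction to one dimension also identifies a simple form for an optimal predictor.

**Corollary 9 (Count-dependent smoothing).** *There are functions $\beta_{k,n}$ on $\{0,\dots,n\}$ such that the predictor $q(i\mid X)\propto X_i+\beta_{k,n}(X_i)$ has worst-case regret $R_{k,n}+o((k/n)^{2+\nu})$.*

*Proof.* For $u\in\mathbb R^{n+1}$, take $q(i\mid X)\propto(X_i+\alpha)e^{u(X_i)}$. Apply $\log y\le y-1$ to the normalizing constant divided by $N$. Together with (11), this gives
$$R(q,p)\le T_{k,n}+\frac1n\sum_i\Phi(u,p_i),$$
where, with $\tilde X\sim\mathsf{Bin}(n,t)$,
$$\Phi(u,t)=v_n(nt)+\frac nN\,\mathbb E\big[(\tilde X+\alpha)(e^{u(\tilde X)}-1)-Nt\,u(\tilde X)\big].$$
Since $\inf_y\{a'(e^y-1)-ay\}=-d(a,a')$, we have $\inf_u\int\Phi(u,t)\,\pi(\mathrm dt)=V_n(\pi)$. The function $\Phi$ is continuous, and it is convex in $u$. The set of measures $\pi$ is convex and weakly compact. Sion's minimax theorem [19] and Proposition 8 therefore give
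$$\inf_u\max_t\Phi(u,t)=\sup_\pi V_n(\pi)\le(\kappa+o(1))\,c .$$
Choose $u$ within $o(c)$ of the infimum. ∎

The bias thus comes from a convex problem in $n+1$ variables, whatever the alphabet size.

*Remark.* The Braess–Sauer estimator is not second-order minimax. For fixed $k$, (6) and (9) show that its regret at the uniform distribution is
$$\frac{k-1}{2n}-\frac{(k-1)(1+4k)}{12n^2}+O(n^{-3}).$$
The optimal expansion has $7+2\sqrt6\approx11.9$ in place of $4$.

## VI. Least favorable priors

Let $X^+=X+e_Y$ be the count vector of all $n+1$ tokens, and let $P_W^+$ be its law under the prior $W$.

**Theorem 10 (Limit of the latent information prior).** *There is an absolute constant $C$ such that, for $n\ge Ck$, every least favorable prior $W$ satisfies*
$$d_{\rm TV}\big(P^+_W,\,P^+_{\mathsf{Dir}(\alpha)}\big)^2\le C\,k\,(k/n)^{1/\sqrt6}.$$
*For fixed $k$, every sequence of least favorable priors converges weakly to $\mathsf{Dir}(1+1/\sqrt6)$.*

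*Proof.* For large $n/k$, Proposition 7 gives $I_W\ge T_{k,n}$, so $V_n(\pi_W)\ge0$ by (21). Then (13) and Proposition 8 give
$$K_W\le\frac kn\int v_n(nt)\,\pi_W(\mathrm dt)\le\frac{Ckc}n.\tag{22}$$
The constant is absolute because Proposition 8 holds along every sequence.

Let $h=P_W^+/P^+_{\mathsf{Dir}(\alpha)}$, and take all expectations below under $\mathsf{Dir}(\alpha)$. Under every prior, $X$ is obtained from $X^+$ by deleting a uniformly chosen token. Hence $h(X^+)$ is also the likelihood ratio of $(X,Y)$. By (3),
$$K_W=\mathbb E\,d\big(h(X^+),\mathbb E[h(X^+)\mid X]\big)\ge\mathbb E\operatorname{Var}\big(\sqrt{h(X^+)}\mid X\big)=\langle\sqrt h,(\mathrm{Id}-\Lambda)\sqrt h\rangle .$$
Here $\Lambda\phi=\mathbb E\big[\mathbb E[\phi(X^+)\mid X]\mid X^+\big]$ is self-adjoint in $L^2(P^+_{\mathsf{Dir}(\alpha)})$.

To find the spectrum of $\Lambda$, take a product of falling factorials of the counts, of total degree $j$. The inner expectation adds symbol $i$ with probability $(X_i+\alpha)/N$. It multiplies the product by $1+j/N$, up to terms of lower degree. The outer expectation multiplies the product by $1-j/(n+1)$. So $\Lambda$ is triangular with respect to degree, and its eigenvalues on the orthogonal complement of the constants are at most
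$$\max_{1\le j\le n+1}\Big(1+\frac jN\Big)\Big(1-\frac j{n+1}\Big)=1-\frac{k\alpha}{(n+1)N}.$$
Combining this with (22), we obtain
$$d_{\rm TV}^2\le1-(\mathbb E\sqrt h)^2=\operatorname{Var}\sqrt h\le\frac{(n+1)N}{k\alpha}\,K_W\le Cnc\le C'k(k/n)^\nu .$$
Finally, $\mathbb E\|X^+/(n+1)-p\|_2^2\le1/(n+1)$ under every prior. Weak convergence follows by testing against Lipschitz functions. ∎

*Remark.* The limiting prior is least favorable to second order, but not to third. Let $\phi\ge0$ be a smooth bump supported where $v>0$. Passing from $G_\alpha$ to $(1+\eta\phi)G_\alpha$ increases $\int v\,\mathrm dG$ linearly in $\eta$, at an energy cost $O(\eta^2)$. Hence $\kappa>V(G_\alpha)$.

## VII. Conclusion

We determined the minimax next-token regret of memoryless sources through its third term, on the whole simplex and uniformly over alphabets of size $o(n)$. The interior fixes the first two terms and the limit of the least favorable prior. The boundary enters only through the mass, of order $(k/n)^{1+1/\sqrt6}$, that this prior places in the Poisson layer of each symbol. This accounts for the irrational exponent. The constant $\kappa$ is characterized variationally, and we do not have a closed form for it or for the optimal bias.

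## Appendix A: Proof of Lemma 1

Let $\tilde X\sim\mathsf{Bin}(n,t)$ and $U=(\tilde X-\lambda+\beta)/\lambda$, so that $\Delta_{n,\beta}(\lambda)=-\lambda\,\mathbb E\log(1+U)$. Each cumulant of $\tilde X$ of fixed order is $O(\lambda)$, uniformly in $t$. The second and third are $\lambda(1-t)$ and $\lambda(1-t)(1-2t)$. Hence
$$\mathbb EU=\frac\beta\lambda,\qquad\mathbb EU^2=\frac{1-t}\lambda+\frac{\beta^2}{\lambda^2},$$
$$\mathbb EU^3=\frac{(1-t)(1-2t+3\beta)}{\lambda^2}+O(\lambda^{-3}),\qquad\mathbb EU^4=\frac{3(1-t)^2}{\lambda^2}+O(\lambda^{-3}),$$
and both $\mathbb EU^5$ and $\mathbb EU^6$ are $O(\lambda^{-3})$.

On $\{U\ge-1/2\}$, the function $\log(1+U)$ differs from its Taylor polynomial of degree five by at most $CU^6$. The complementary event has probability at most $e^{-\lambda/8}$ by Chernoff's bound. On that event the difference is $O(1+\log\lambda)$, since $1+U\ge\beta/\lambda$. Therefore
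$$\Delta_{n,\beta}(\lambda)=-\beta+\frac{1-t}2+\frac1\lambda\Big[\frac{\beta^2}2-\frac{(1-t)(1-2t+3\beta)}3+\frac{3(1-t)^2}4\Big]+O(\lambda^{-2}).$$
The bracket equals $(\beta^2/2-\beta+5/12)+(\beta-1/2)t+t^2/12$. Since $t/\lambda=1/n$, this is (9). ∎

## Appendix B: Proof of Lemma 5

Let $G$ be admissible with $h_G(\infty)=1$. For $0<\eta<1$, put $V^\eta(G)=V((1-\eta)G+\eta G_\alpha)$. By concavity,
$$V^\eta(G)\ge(1-\eta)V(G)+\eta V(G_\alpha).$$
It therefore suffices, for fixed $\eta$, to approximate $V^\eta(G)$ by $V^\eta(fG_\alpha)$, where $f\ge0$ is smooth and equals one outside a bounded set.

We use the following continuity criterion. Suppose that $G_j\to G'$ vaguely, that the functions $h_{G_j}$ are uniformly bounded, and that
$$|h_{G_j}(x+1)-h_{G_j}(x)|\le F(x)\quad\text{with}\quad\sum_x(1+x)^\alpha F(x)^2<\infty.$$
Then $V^\eta(G_j)\to V^\eta(G')$. Indeed, (18) and (20) give convergence of $\int v\,\mathrm dG_j$ and pointwise convergence of $h_{G_j}$. After mixing with $\eta G_\alpha$, all these functions are at least $\eta$. The energies then converge by the upper bound in (3) and dominated convergence.

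*Step 1: exponential cutoff.* For $0<z<1$, let $G^{(z)}$ be the image of $e^{-(1-z)\lambda}G(\mathrm d\lambda)$ under $\lambda\mapsto z\lambda$. Its mixture is $z^xm_G(x)$. Moreover, $z^\alpha G_\alpha^{(z)}=e^{-(1-z)\lambda/z}G_\alpha\le G_\alpha$. Hence
$$G_z=G_\alpha+z^\alpha\big(G^{(z)}-G_\alpha^{(z)}\big)$$
is a positive measure, and
$$h_{G_z}(x)=1+z^{x+\alpha}\big(h_G(x)-1\big).$$
As $z\uparrow1$, $G_z\to G$ vaguely. Since $(1-z)z^x\le1/(1+x)$, the increments are dominated by
$$F(x)=|h_G(x+1)-h_G(x)|+\frac{|h_G(x)-1|}{1+x}.$$
As $h_G$ is bounded, the required sum is finite by $\mathcal E(G)<\infty$ and (17).

*Step 2: truncation.* Fix $z$. Let $G_{z,L}$ agree with $G_z$ on $[0,L]$ and with $G_\alpha$ elsewhere. Then $|G_{z,L}-G_\alpha|\le G^{(z)}+G_\alpha^{(z)}$, so $|h_{G_{z,L}}(x)-1|\le Cz^x$. The criterion applies as $L\to\infty$.

*Step 3: smoothing.* Fix $L$. The measure $G_{z,L}$ is a vague limit of measures $f_jG_\alpha$ with uniformly bounded mass on $[0,L+1]$, where $f_j\ge0$ is smooth and equals one on $[L+1,\infty)$. These satisfy $|h_{f_jG_\alpha}(x)-1|\le C(L+1)^x/x!$, so the criterion applies once more. ∎

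## Appendix C: Proof of Proposition 7

Fix a regular measure $G=fG_\alpha$, and let $s(\lambda)=\lambda f'(\lambda)/f(\lambda)$. Choose $B\ge1$ and $L$ such that $|s|\le B$ and $f=1$ on $[L,\infty)$. Constants may depend on $f$. Consider the symmetric prior
$$W(\mathrm dp)\propto\prod_{j=1}^kf(np_j)\ \mathsf{Dir}(\alpha)(\mathrm dp).$$

### A. The law of one coordinate

Write $t=p_1$ and $\xi_j=p_j/(1-t)$ for $j\ge2$. Under the Dirichlet law, $t$ and $\xi$ are independent. Hence, for a probability measure $\omega$ and a normalizing constant $\gamma$,
$$W(\mathrm dt,\mathrm d\xi)=\gamma\,f(nt)\,\rho(t,\xi)\ \mathsf{Beta}(\alpha,b)(\mathrm dt)\,\omega(\mathrm d\xi),\qquad\rho(t,\xi)=\prod_{j\ge2}\frac{f(n(1-t)\xi_j)}{f(n\xi_j)}.$$
Let $J\le k$ be the number of indices $j\ge2$ with $np_j\le L$. The logarithm of the $j$th factor of $\rho$ is $-\int_{1-t}^1s(ny\xi_j)\,\mathrm dy/y$, which vanishes if $np_j>L$. Thus
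$$|\log\rho|\le BJ\log\frac1{1-t}.\tag{23}$$
By (23) and Jensen's inequality,
$$1/\gamma\ge(\inf f)(1-1/k)^{Bk}\ge4^{-B}\inf f,$$
so $\gamma\le C$.

The law of $\lambda=nt$ under $W$ is
$$c\gamma\,(1-t)^{b-1}\Big(\int\rho\,\mathrm d\omega\Big)\,G(\mathrm d\lambda).\tag{24}$$
By (23), the factor $(1-t)^{b-1}\int\rho\,\mathrm d\omega$ is at most $4^B$ for $\lambda\le n/k$, and it tends to one locally uniformly in $\lambda$. In particular,
$$W(np_1\le L)\le Cc.\tag{25}$$

We next show that $\liminf\gamma\ge1$. Symmetry gives $\mathbb E_W[J/k]\le Cc\to0$ and $\mathbb E_W[kt]=1$. On $\{t\le1/2\}$, the bound (23) is at most $2B(J/k)(kt)$, which tends to zero in probability. Also, $\rho=1$ when $J=0$, and
$$W(t>1/2,\ J\ge1)\le\min\{2/k,\ Ckc\}\le\sqrt{2Cc}\to0 .$$
Together with (25), this shows that $f(nt)\rho\to1$ in $W$-probability. Since $\gamma=\mathbb E_W[1/(f(nt)\rho)]$, the claim follows.

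Now divide the law (24) by $c\gamma$. The resulting measures converge vaguely to $G$. Their integrals of $(1+\lambda)^{-3/2}$ are bounded, since the region $\lambda>n/k$ contributes at most $(k/n)^{3/2}/(c\gamma)\le C$. By (20), for each fixed $x$,
$$\mathbb E_Wv_n(np_1)=c\gamma\Big(\int v\,\mathrm dG+o(1)\Big),\qquad P_W(X_1=x)=c\gamma\big(m_G(x)+o(1)\big).\tag{26}$$

### B. The penalty

Let $\hat\lambda=N\,\mathbb E_W[t\mid X]$ and $\sigma=\sum_{j=1}^ks(np_j)$. Given $\xi$ and $X$, with $X_1=x$, the density of $t$ is proportional to
$$t^{x+\alpha-1}(1-t)^{n-x+b-1}f(nt)\,\rho(t,\xi).\tag{27}$$
The product of (27) with $t(1-t)$ vanishes at both endpoints, so its derivative integrates to zero. After averaging over $\xi$, this gives
$$\hat\lambda-(X_1+\alpha)=\mathbb E_W[s(nt)-t\sigma\mid X].$$
The right side is at most $B+Bk\hat\lambda/N$, so $\hat\lambda\le C(X_1+\alpha)$ for large $n/k$. By Cauchy–Schwarz,
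$$\mathbb E_W[t\sigma\mid X]^2\le\frac{\hat\lambda}N\,\mathbb E_W[t\sigma^2\mid X].$$
The upper bound in (3) now yields
$$d(\hat\lambda,X_1+\alpha)\le\frac{2B^2\,P_W(nt\le L\mid X)}{X_1+\alpha}+\frac CN\,\mathbb E_W[t\sigma^2\mid X].$$
By symmetry and (25),
$$\mathbb E_W[t\sigma^2]=\frac{\mathbb E_W\sigma^2}k\le B\,\mathbb E_W|\sigma|\le Ckc .$$
Hence, for every fixed $x_0\ge1$,
$$\mathbb E_W\big[d(\hat\lambda,X_1+\alpha)\,\mathbf 1\{X_1>x_0\}\big]\le Cc/x_0+o(c).\tag{28}$$

Now fix $x\le x_0$. By (23) and (27), the conditional density of $\lambda=nt$ is proportional to $\lambda^{x+\nu}f(\lambda)$ times a factor lying between $(1-\lambda/n)^{n+C_xk}$ and $(1-\lambda/n)^{n-C_xk}$. Both bounds tend to $e^{-\lambda}$ and are eventually at most $e^{-\lambda/2}$. Thus, on $\{X_1=x\}$ and uniformly in the other counts,
$$\hat\lambda\to\frac{(x+1)\,m_G(x+1)}{m_G(x)}.$$
Combine this with (26) and (28), and then let $x_0\to\infty$. We obtain
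$$\mathbb E_W\,d(\hat\lambda,X_1+\alpha)=c\gamma\big(\mathcal E(G)+o(1)\big).$$
By (13), (14) and symmetry,
$$I_W=T_{k,n}+\frac{kc\gamma}n\big(V(G)+o(1)\big).\tag{29}$$

### C. Positivity and conclusion

Take $f\equiv1$, so that $W=\mathsf{Dir}(\alpha)$ and $\gamma=1$. We evaluate $I_W$ by the digamma calculation of [1, App. G], carried one order further. With $\psi$ the digamma function, let $\varphi(y)=y(\psi(y+1)-\log y)$. The classical bounds on $\psi$ give
$$0<\varphi(y)-\frac12+\frac1{12y}<\frac1{120y^3}.$$
The posterior is Dirichlet, so
$$\mathbb E[p_i\log p_i\mid X]=\frac{X_i+\alpha}N\big(\psi(X_i+\alpha+1)-\psi(N+1)\big).$$
It follows that $NI_W=k\,\mathbb E\varphi(X_1+\alpha)-\varphi(N)$. Moreover,
$$\varphi(x+\alpha)\ge\frac12-\frac1{12(x+\nu)}+\frac{\mathbf 1\{x=0\}}{12\alpha\nu}.$$
Since $\mathbb E[1/p_1\mid X]=(N-1)/(X_1+\nu)$ and $\mathbb E[1/p_1]=(k\alpha-1)/\nu$, we conclude that
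$$I_W\ge\frac{k-1}{2N}+\frac1{12N^2}-\frac{k(k\alpha-1)}{12\nu N(N-1)}+\frac{k\,\mu_n(0)}{12\alpha\nu N}-O(N^{-4}).$$
Using $1/(12\nu)=\nu/2$, the first three terms equal
$$\frac{k-1}{2n}-\frac{(k-1)(k\alpha^2+\nu^2)}{2n^2}+O(k^3/n^3)=S_{k,n}+O(k^3/n^3).$$
Comparison with (29) and (12) gives $V(G_\alpha)\ge1/(12\alpha\nu)$. In particular, $\kappa>0$.

Finally, let $G$ be any regular measure with $V(G)>0$. Equations (4) and (29), with $\liminf\gamma\ge1$, give
$$\liminf\frac{n(R_{k,n}-T_{k,n})}{kc}\ge V(G).$$
Lemma 5 completes the proof. ∎

## Appendix D: Proof of Proposition 8

Fix $A>14$ and put $M=\lfloor An/(A+k)\rfloor\asymp n/k$. Constants may depend on $A$.

### A. The reference law on $[0,M]$

Since $M/(n-M)\le A/k$, the product in (8) lies in $[e^{-\alpha A},1]$ for $x\le M$. Hence
$$\mu_n(x)\asymp\mu_{n+1}(x)\asymp c\,(1+x)^\nu\qquad(x\le M).\tag{30}$$

This range carries most of the mass. If $X'\sim\mathsf{Bin}(n+1,t)$, direct summation gives $\mathbb E[X'/(n+2-X')]\le t/(1-t)$. Under $\mathsf{Beta}(\alpha,b)$, the right side has mean $\alpha/(b-1)\le7/k$. For large $n$, the event $X'>M$ implies $X'/(n+2-X')\ge A/(2k)$. Markov's inequality gives
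$$\sum_{x\le M}\mu_{n+1}(x)\ge1-14/A.\tag{31}$$

### B. A priori bounds

Let $m$ be the law of $\tilde X+\tilde Y$ under $P_\pi$. Put
$$h=\frac m{\mu_{n+1}},\qquad a_x=\frac{x+\alpha}N,\qquad\bar h(x)=a_xh(x+1)+(1-a_x)h(x).$$
The conditional law of $\tilde Y$ given $\tilde X+\tilde Y$ does not depend on $\pi$. Therefore
$$P_\pi(\tilde X=x,\tilde Y=1)=\mu_n(x)\,a_x\,h(x+1),\qquad P_\pi(\tilde X=x)=\mu_n(x)\,\bar h(x),$$
and
$$\mathcal E_n(\pi)=\sum_{x=0}^n(x+\alpha)\,\mu_n(x)\,d\big(h(x+1),\bar h(x)\big).\tag{32}$$

Let $H=\max\{1,\max_{x\le M}h(x)\}$ and $g_n=h/H$. Let $G_n$ be the law of $nt$ under $\pi$, divided by $cH$. The main task is to show that $H$ stays bounded.

By Jensen's inequality, (30), and $M^{-3/2}\le Cc$,
$$\int(1+\lambda)^{-3/2}\,\mathrm dG_n\le\frac C{cH}\sum_x\frac{m(x)}{(1+x)^{3/2}}\le C\sum_{x\le M}(1+x)^{\nu-3/2}+\frac{CM^{-3/2}}{cH}\le C.\tag{33}$$
Together with (10) and the hypothesis $V_n(\pi)\ge0$, this gives
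$$\int|v_n(nt)|\,\pi(\mathrm dt)\le CcH,\qquad\mathcal E_n(\pi)\le CcH.\tag{34}$$

For $x\le M$ we have $1-a_x\ge\min\{(n-x)/n,\,(k-1)/k\}\ge1/(A+1)$. Rationalizing the differences of square roots shows that
$$\Big|\sqrt{h(x+1)}-\sqrt{\bar h(x)}\Big|\ge\frac{1-a_x}2\,\Big|\sqrt{h(x+1)}-\sqrt{h(x)}\Big|.$$
Thus (3), (30), (32) and (34) imply
$$\sum_{x<M}(1+x)^\alpha\Big(\sqrt{g_n(x+1)}-\sqrt{g_n(x)}\Big)^2\le C.$$
By (16),
$$\Big|\sqrt{g_n(x)}-\sqrt{g_n(y)}\Big|\le C(1+x)^{-\nu/2}\qquad(x\le y\le M).\tag{35}$$

### C. Passage to the limit

By (33), every subsequence has a further subsequence along which $G_n\to G$ vaguely and $H\to H_\infty\in[1,\infty]$. We work along such a subsequence.

By (20) and (8), we have $\int v_n\,\mathrm dG_n\to\int v\,\mathrm dG$ and $g_n(x)\to h_G(x)$ for each fixed $x$. Also $\bar h(x)/H\to h_G(x)$, since $a_x\to0$. Fatou's lemma in (32) gives
$$\mathcal E(G)\le\liminf\frac{\mathcal E_n(\pi)}{cH}<\infty .$$
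Thus $G$ is admissible, and
$$0\le\limsup\frac{V_n(\pi)}{cH}\le V(G).\tag{36}$$

The bound (35) passes to $h_G$. It therefore upgrades pointwise convergence to
$$\max_{x\le M}|g_n(x)-h_G(x)|\to0.\tag{37}$$
Since $m$ is a probability distribution, $\sum_{x\le M}\mu_{n+1}(x)g_n(x)\le1/H$. The $\mu_{n+1}$-mass of each fixed finite set tends to zero. Hence (31) and (37) give
$$(1-14/A)\,h_G(\infty)\le1/H_\infty.\tag{38}$$

Suppose that $H_\infty=\infty$. Then $h_G(\infty)=0$ by (38). Also, $\max_{x\le M}g_n(x)=1$ eventually, so $G\ne0$ by (37). Lemma 4 gives $V(G)<0$, which contradicts (36). Hence $H_\infty<\infty$ for every such subsequence, and $H$ is bounded along the original sequence. The first assertion now follows from (34).

If $h_G(\infty)=0$, then Lemma 4 and (36) force $G=0$, so $V(G)=0$. Otherwise $V(G)\le\kappa\,h_G(\infty)$ by homogeneity. In both cases, (36) and (38) give
$$\limsup\frac{V_n(\pi)}c\le H_\infty V(G)\le\frac\kappa{1-14/A}.$$
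The subsequence was arbitrary. Letting $A\to\infty$ proves the second assertion. ∎
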